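\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,bm}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lm}{Lemma}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bXi}{\bm{\Xi}}

\begin{document}

\title{Optimally Sending a Bivariate Gaussian Source over a Gaussian MAC
with Feedback above the Uncoded Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Two transmitters, each holding one component of a memoryless bivariate
Gaussian source, share a Gaussian multiple-access channel with perfect
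feedback. Lapidoth and Tinguely gave necessary conditions for a pair of
mean squared errors $(D_1,D_2)$ to be achievable, and proved that
uncoded transmission is optimal up to a signal-to-noise ratio (SNR)
threshold. We construct a scheme that meets their necessary conditions
with equality above that threshold.

For every pair of powers $(P_1,P_2)$ above the threshold, this
determines an arc of the boundary of the distortion region. At high SNR
it determines the region exactly, except in a vanishing window around
the ray $P_1D_1=P_2D_2$ and at the two ends of the boundary. In
particular, it gives the least common distortion when the powers are
unequal. In the remaining cases, which include the symmetric one, the
exact answer stays open, but our bounds agree to within a factor
$1+O(1/\mathrm{SNR})$.
\end{abstract}

\section{Introduction}

We study the lossy transmission of two correlated Gaussian sequences
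over a two-user white Gaussian multiple-access channel (MAC), with one
channel use per source pair. Each sequence is known to one
power-limited transmitter, and both transmitters learn the channel
outputs causally. The question, posed by Lapidoth and Tinguely
\cite{lt07}, is which pairs of mean squared errors the receiver can
attain.

Lapidoth and Tinguely \cite{lt07,lt10fb} proved a cut-set outer bound.
For a source of correlation coefficient $\rho$ and noise of variance
$N$, they showed that uncoded transmission attains a boundary point of
the distortion region if $\sqrt{P_1P_2}/N\le\rho/(1-\rho^2)$. They also
found the leading term of the distortion as $N\to0$. To our knowledge,
for $0<\rho<1$ no boundary point has been determined above this
threshold.

We show that the cut-set bound is attained there. For all powers above
the threshold it is attained along an arc. Once the SNR is large, it is
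attained along nearly all of the boundary. These statements are exact at
finite SNR. The scheme combines vector quantization, uncoded
transmission, a first-order linear feedback filter, and block-Markov
cooperation. It does not settle the symmetric case $P_1=P_2$, $D_1=D_2$,
where we obtain the second term of the high-SNR expansion.

The channel-coding part of the problem was solved by Ozarow
\cite{ozarow}, and the source-coding part by Oohama \cite{oohama} and
Wagner, Tavildar, and Viswanath \cite{wtv}. Jain et al.\ \cite{jain}
gave bounds for unlimited bandwidth. The ingredients of our scheme are
known. Superimposing a source on its quantization is due, for this
channel without feedback, to Lapidoth and Tinguely \cite{lt10}, and was
developed into general hybrid coding by Minero, Lim, and Kim \cite{mlk}.
Decoding the other user's codeword from the feedback in order to
cooperate goes back to Cover and Leung \cite{cl}, and was applied to
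correlated discrete sources by Ong and Motani \cite{om}. Our linear code
descends from those of Schalkwijk and Kailath \cite{sk} and Ozarow,
written with all-pass filters as in \cite{elia,kim}. Lapidoth and Wigger
\cite{lw} placed such a code inside an outer random code. What is new is
the way in which the quantizer, the uncoded signals, and the filter are
matched to one another so that nothing is lost against the cut-set
bound.

\section{Problem Statement}

The source pairs $(S_{1,k},S_{2,k})$ are independent and identically
distributed (IID) centered Gaussians with variances
$\sigma_1^2,\sigma_2^2$ and correlation coefficient $\rho$. The channel
is
\begin{equation*}
Y_k=X_{1,k}+X_{2,k}+Z_k,
\end{equation*}
where the $Z_k$ are IID $\mathcal N(0,N)$ and independent of the source.
In a code of blocklength $n$, the input $X_{i,k}$ is a function of the
whole sequence $\bS_i=(S_{i,1},\dots,S_{i,n})$ and of
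$Y_1,\dots,Y_{k-1}$. The receiver computes $\hat\bS_1$ and $\hat\bS_2$
from $Y_1,\dots,Y_n$.

\begin{dfn}
A pair $(D_1,D_2)$ is \emph{achievable} with powers $P_1,P_2>0$ if there
are codes of blocklengths $n=1,2,\dots$ such that, for $i=1,2$,
\begin{equation*}
\frac1n\sum_{k=1}^n\E X_{i,k}^2\le P_i
\qquad\text{and}\qquad
\varlimsup_{n\to\infty}\frac1n\E\|\bS_i-\hat\bS_i\|^2\le D_i .
\end{equation*}
The set of achievable pairs is denoted by $\cD$, and
$D^*\triangleq\inf\{D:(D,D)\in\cD\}$.
\end{dfn}

{\bf Remark:} By scaling and a change of sign we may take
$\sigma_1^2=\sigma_2^2=N=1$ and $\rho\ge0$, so that $P_1$ and $P_2$ are
SNRs. We assume $0<\rho<1$, use natural logarithms, and write
\begin{equation*}
u\triangleq1-\rho^2 .
\end{equation*}
To prove achievability it is enough to find, for each $\epsilon>0$, one
code with powers at most $P_i+\epsilon$ and distortions at most
$D_i+\epsilon$. Indeed, one can repeat that code, stay silent for a
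small fraction of the time, and let $\epsilon$ decrease slowly with the
blocklength. In particular, $\cD$ is closed.

\section{Main Results}

We first recall the outer bound. We then give a sufficient condition
and show where the two meet. For $r\in[0,1]$ let
\begin{equation*}
\Sigma(r)\triangleq1+P_1+P_2+2r\sqrt{P_1P_2}.
\end{equation*}

\begin{thm}[Lapidoth and Tinguely \cite{lt07,lt10fb}]\label{thm:outer}
If $(D_1,D_2)\in\cD$, then for some $r\in[0,1]$
\begin{align}
\max\Big\{\frac{u}{D_1D_2},\frac1{D_1},\frac1{D_2}\Big\}&\le\Sigma(r),
\label{eq:n0}\\
\frac{u}{D_i}&\le1+P_i(1-r^2),\qquad i=1,2.\label{eq:ni}
\end{align}
\end{thm}

This is \cite[Theorem 1]{lt07} with the joint rate-distortion function
bounded below by half the logarithm of the left-hand side of
\eqref{eq:n0}. Let $\cO$ be the set of positive pairs that satisfy
\eqref{eq:n0} and \eqref{eq:ni} for some $r$.

With $r$ we associate
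\begin{equation*}
Q\triangleq P_1(1-r^2),\qquad L\triangleq1+Q,\qquad
b\triangleq r\sqrt{P_1/P_2},\qquad \Sigma\triangleq\Sigma(r),
\end{equation*}
so that
\begin{equation}\label{eq:split}
P_1=L-1+b^2P_2,\qquad \Sigma=L+(1+b)^2P_2 .
\end{equation}
The pair for which $u/(D_1D_2)=\Sigma$ and the first inequality in
\eqref{eq:ni} is an equality is
\begin{equation*}
d_1(r)\triangleq\frac uL,\qquad d_2(r)\triangleq\frac L\Sigma .
\end{equation*}
If $D_1\le d_1(r)$, then \eqref{eq:ni} can hold only with a parameter
that is at most $r$. Hence
\begin{equation}\label{eq:pareto}
(D_1,D_2)\in\cO\ \text{ and }\ D_1\le d_1(r)
\quad\Longrightarrow\quad D_1D_2\ge d_1(r)\,d_2(r).
\end{equation}
Thus, if $(d_1(r),d_2(r))$ is achievable, it is \emph{optimal}: neither
distortion can be lowered without raising the other. Each result below
has a mirror image in which the users are exchanged.

The sufficient condition has parameters $r\in(0,1)$, $\alpha\in\Reals$,
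$\beta>0$, $\gamma_1>0$, and $\gamma_2\ge0$. Define
\begin{equation}\label{eq:J}
\mathsf J\triangleq\frac1u\begin{pmatrix}1&-\rho\\-\rho&1\end{pmatrix}
+\begin{pmatrix}\gamma_1+\alpha^2&\alpha\beta\\
\alpha\beta&\gamma_2+\beta^2\end{pmatrix},
\end{equation}
let $\mathsf J^\circ$ be the same matrix with $\gamma_2$ replaced by
zero, and put
\begin{equation*}
\lambda\triangleq\sqrt{\det\mathsf J/\det\mathsf J^\circ},\qquad
\kappa\triangleq\beta/\rho .
\end{equation*}
For complex $x$ let
\begin{equation}\label{eq:q}
q(x)\triangleq|x|^2+u\kappa^2|1+b-x|^2
+\frac{|\kappa(1+b-x)-\alpha x|^2}{\gamma_1}.
\end{equation}
Completing the square gives $q(x)=a|x-x_0|^2+q_0$ with $a>0$ and $x_0$
real.

\begin{thm}\label{thm:inner}
The diagonal entries of $\mathsf J^{-1}$ form an achievable pair if
\begin{gather}
u\mathsf J_{11}\le L,\qquad q(1)\le L,\label{eq:c1}\\
u\det\mathsf J\le\Sigma,\qquad
\lambda^2\big(L+(1+b)^2\beta^2\big)\le\Sigma,\label{eq:c2}
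\end{gather}
and if, in case $\gamma_2>0$, also $q(1)<L$, $q(1+b)<L$, and
\begin{equation}\label{eq:c3}
\lambda^2-1\le\frac{\big(L-q(1)\big)\big(L-q(1+b)\big)}{b^2\,a\,(L-q_0)} .
\end{equation}
\end{thm}

The choice $\alpha\beta=\rho/u$ makes $\mathsf J$ diagonal, and then the
two bounds can meet. For $s>1/Q$ let
\begin{align*}
A(s)&\triangleq\frac{(Q-b)^2}{L}-\frac{(bs-1)^2}{s},\\
B(s)&\triangleq Q-\frac{Q(1+b)^2}{L}-\frac1s,\\
\Delta(s)&\triangleq\Big(1+s-\frac{s(1+b)^2}{L}\Big)\Big(Q-\frac1s\Big).
\end{align*}
We shall see that $A(s)>0$ implies $\Delta(s)>0$.

\begin{thm}\label{thm:exact}
Let $r\in(0,1)$. Suppose that some $s>1/Q$ satisfies $A(s)>0$ and
\begin{equation}\label{eq:exact}
1\le\frac{u}{(1+\rho^2s)\,d_2(r)}\le
1+\frac{A(s)\max\{B(s),0\}}{b^2\Delta(s)} .
\end{equation}
Then the pair
\begin{equation*}
D_1=\frac{1-\rho^2}{1+P_1(1-r^2)},\qquad
D_2=\frac{1+P_1(1-r^2)}{1+P_1+P_2+2r\sqrt{P_1P_2}}
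\end{equation*}
is achievable and optimal.
\end{thm}

For example, let $\rho=1/2$ and $P_1=P_2=100$. With $r=0.897$ and
$s=0.45$, the middle and right-hand terms of \eqref{eq:exact} are about
$12.5$ and $12.7$. The resulting optimal pair is about
$(0.0365,0.0540)$. For comparison, the symmetric point of the outer
bound is about $(0.0442,0.0442)$.

The condition for optimality of uncoded transmission in \cite{lt10fb} is
equivalent to $\sqrt{P_1P_2}\le\rho/u$. Theorem~\ref{thm:exact} applies
to all other powers.

\begin{cor}\label{cor:threshold}
If $\sqrt{P_1P_2}>\rho/(1-\rho^2)$, then $(d_1(r),d_2(r))$ is achievable
and optimal for all $r$ in an open interval around the root
$r_0\in(0,\rho)$ of
\begin{equation}\label{eq:r0}
P_1(r^2-\rho^2)+u\,r\sqrt{P_1P_2}=\rho^2 .
\end{equation}
\end{cor}

As the SNR grows, the arc and its mirror image cover almost the whole
boundary.

\begin{thm}\label{thm:high}
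Fix $\rho$ and $t=P_1/P_2$, and write $P=P_2$. There are constants $c$,
$c'$, and $P_0$, depending only on $\rho$ and $t$, such that the
following hold for all $P\ge P_0$.
\begin{enumerate}
\item[(i)] A pair with
\begin{equation*}
\max\{D_1,D_2\}\le1-\rho^2-\frac cP
\qquad\text{and}\qquad
\max\Big\{\frac{P_1D_1}{P_2D_2},\frac{P_2D_2}{P_1D_1}\Big\}
\ge1+\frac{c}{P^{1/4}}
\end{equation*}
is achievable if, and only if, it satisfies the conditions of
Theorem~\ref{thm:outer}.
\item[(ii)] For every $(D_1,D_2)\in\cO$, the pair
$(1+c'/P)\,(D_1,D_2)$ is achievable.
\end{enumerate}
\end{thm}

{\bf Note:} If $\rho^2<\min\{P_1,P_2\}/(P_1+P_2)$, the restriction on
$\max\{D_1,D_2\}$ in (i) can be dropped. Only the window around
$P_1D_1=P_2D_2$ is then left open.

\begin{cor}\label{cor:common}
If $P_1/P_2<1$ is fixed and $P_2$ is large enough, then
\begin{equation*}
D^*=\frac{1-\rho^2}{1+P_1(1-r^2)},
\end{equation*}
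where $r$ is the unique solution in $(0,1)$ of
\begin{equation}\label{eq:common}
\big(1+P_1(1-r^2)\big)^2=(1-\rho^2)\,\Sigma(r).
\end{equation}
If $P_1=P_2=P\to\infty$, then
\begin{equation}\label{eq:sym}
D^*=\sqrt{\frac{1-\rho^2}{4P}}+\frac{1-\rho^2}{8P}+O(P^{-3/2}).
\end{equation}
\end{cor}

The first term of \eqref{eq:sym} is the asymptote found in
\cite{lt10fb}.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:inner}}

The design follows from the conditions for equality in
Theorem~\ref{thm:outer}. The channel outputs must be white. Transmitter~1
must send $b$ times the input of Transmitter~2, plus a term that
Transmitter~2 cannot predict. Finally, the errors on the two source
components must be uncorrelated.

We obtain the last property by sending $\alpha\bS_1+\beta\bS_2$ uncoded.
To obtain the first two, Transmitter~1 adds a filtered version of its
quantized source. The receiver eventually decodes and removes this
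signal, so it shapes the correlation of the inputs without altering the
uncoded part. Transmitter~2 decodes the same quantization from the
feedback, and in the next block the two transmitters jointly send what
the receiver still needs in order to decode it.

\subsubsection{Choice of the filter}
We first make the hypotheses strict. Increase $L$ slightly, keeping $b$
and $q$ fixed. When $\gamma_2>0$, the right-hand side of \eqref{eq:c3}
is strictly increasing in $L$, because $q_0\le q(1)<L$ and $q(1+b)<L$.
In that case we also increase $\lambda$, by so little that \eqref{eq:c3}
is strict. Then increase $\Sigma$ slightly and redefine $P_1,P_2$ by
\eqref{eq:split}. All these changes can be made arbitrarily small, so by
the Remark it suffices to work with the new values. They satisfy
$q(1)<L$ and
\begin{gather}
u\mathsf J_{11}<L,\label{eq:s1}\\
\lambda^2>\det\mathsf J/\det\mathsf J^\circ\ \text{ if }\gamma_2>0,
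\qquad\lambda=1\ \text{ if }\gamma_2=0,\label{eq:s2}\\
\Sigma>\lambda^2u\det\mathsf J^\circ,\qquad
\Sigma>\Sigma_0\triangleq\lambda^2\big(L+(1+b)^2\beta^2\big).
\label{eq:s3}
\end{gather}

\begin{lm}\label{lm:filter}
There are $\nu>0$, $w\in(-1,1)$, and $f\in\Reals$ such that
$F(z)=1+fz/(1+wz)$ satisfies
\begin{equation}\label{eq:white}
q(F(z))+\nu|F(z)|^2=L\qquad\text{for }|z|=1,
\end{equation}
and, if $\lambda>1$,
\begin{equation}\label{eq:zero}
1+b-F(z)=b\,\frac{1-\lambda z}{1+wz}.
\end{equation}
\end{lm}

The lemmas of this subsection are proved in Section~\ref{sec:lemmas}.
Put $H(z)=(1-\lambda z)/(1-z/\lambda)$, which is identically $1$ if
$\lambda=1$. Both $F$ and $H$ are analytic on the closed unit disc, with
$F(0)=H(0)=1$, and $|H(z)|=\lambda$ for $|z|=1$.

\subsubsection{The inner code}
The inner code handles $m$ source pairs in $m$ channel uses, indexed by
$k=0,\dots,m-1$. We identify a sequence with its power series in the
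delay $z$, taken modulo $z^m$. Multiplication by a power series with
constant term $1$ is then a causal linear map of determinant $1$ with a
causal inverse.

Let $\bE_1$ and $\bU_0$ be IID centered Gaussian sequences of variances
$1/\gamma_1$ and $\nu$, and set
\begin{equation*}
\bU_1=\bS_1+\bE_1,\qquad V_1=(\bU_0,\bU_1).
\end{equation*}
If $\gamma_2>0$, let $\bE_2$ be IID $\mathcal N(0,1/\gamma_2)$, let
$\Theta$ be a single $\mathcal N(0,1)$ variable, and set
\begin{equation*}
\bU_2=\bS_2+\bE_2,\qquad V_2=(\Theta,\bU_2).
\end{equation*}
If $\gamma_2=0$, let $\Theta=0$ and let $V_2$ be a constant. The
variables $\bE_1,\bE_2,\bU_0,\Theta$ are independent of one another, of
the source, and of the noise. For now, Transmitter~$i$ is given $V_i$.
Define
\begin{align*}
\tilde\bX_1&=\alpha\bS_1+\big(\kappa(1+b-F)F^{-1}-\alpha\big)\bU_1+\bU_0,\\
\tilde\bX_2&=\beta\bS_2+\frac{\Theta}{1-\lambda z},\\
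\tilde\bY&=\tilde\bX_1+\tilde\bX_2+\bZ .
\end{align*}
These sequences may grow exponentially and are not themselves
transmitted. The channel inputs are
\begin{align*}
\bX_1&=\tilde\bX_1+\Big(HF-1-\frac{(H-1)F}{1+b}\Big)\tilde\bY,\\
\bX_2&=\tilde\bX_2+\frac{(H-1)F}{1+b}\,\tilde\bY ,
\end{align*}
and so the channel output is
\begin{equation*}
\bY=\bX_1+\bX_2+\bZ=HF\,\tilde\bY .
\end{equation*}
The two filters applied to $\tilde\bY$ in the inputs have zero constant
term, and $\tilde\bY$ is a causal function of $\bY$. Hence $X_{i,k}$
depends only on $\bS_i$, $V_i$, and the past outputs, as required.

From $(V_1,V_2,\bY)$ one can compute $\bU_1$, $\bU_2$ (when present),
and
\begin{equation*}
\bY^\circ\triangleq\alpha\bS_1+\beta\bS_2+\bZ .
\end{equation*}
The symbol-by-symbol conditional mean of the source given these
observations has error covariance $\mathsf J^{-1}$, by \eqref{eq:J}.

\begin{lm}\label{lm:power}
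As $m\to\infty$,
\begin{align*}
\E\|\bY\|^2&\le m\Sigma_0+O(1),\\
\E\|\bX_2\|^2&\le m\,\frac{\Sigma_0-L}{(1+b)^2}+O(1),\\
\E\|\bX_1\|^2&\le m\Big(L-1+b^2\,\frac{\Sigma_0-L}{(1+b)^2}\Big)+O(1).
\end{align*}
\end{lm}

The remaining power is used for cooperation. Let $\bC$ be an independent
IID centered Gaussian sequence of variance $(\Sigma-\Sigma_0)/(1+b)^2$.
By \eqref{eq:split}, the inputs $\bX_1+b\bC$ and $\bX_2+\bC$ have powers
at most $P_1+O(1/m)$ and $P_2+O(1/m)$.

\begin{lm}\label{lm:info}
For all sufficiently large $m$,
\begin{align}
I(V_1;\bS_1)&<I(V_1;\bS_2,V_2,\bY),\label{eq:i1}\\
I(V_2;\bS_2)&<I(V_2;V_1,\bY)\qquad\text{if }\gamma_2>0,\label{eq:i2}\\
\max\{0,\,I(V_1;\bS_1)-I(V_1;\bY)\}&<I\big(\bC;\bY+(1+b)\bC\big).
\label{eq:i3}
\end{align}
\end{lm}

\subsubsection{The outer code}
We use the Poisson matching lemma of Li and Anantharam
\cite[Lemma 2]{la} in the following form. Let $\Pi$ be a Poisson process
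on $\mathcal V\times[0,\infty)$ whose intensity is the product of a
$\sigma$-finite measure $\mu$ and Lebesgue measure. For a density $p$
with respect to $\mu$, let $\Pi[p]$ be the first coordinate of the point
$(v,\tau)$ of $\Pi$ that minimizes $\tau/p(v)$. Let $X$ be independent
of $\Pi$, let $V=\Pi[p(\cdot|X)]$, and let $Y$ be conditionally
independent of $\Pi$ given $(X,V)$. Then $V$ has conditional density
$p(\cdot|X)$ given $X$, and for every conditional density $p'$,
\begin{equation}\label{eq:pml}
\Pr\big\{\Pi[p'(\cdot|Y)]\ne V\big\}\le
\E\min\Big\{1,\frac{p(V|X)}{p'(V|Y)}\Big\}.
\end{equation}

Fix $\epsilon>0$ and an integer $K>1/\epsilon$. Fix $m$ so large that
Lemma~\ref{lm:info} holds and the $O(1/m)$ terms in the powers are less
than $\epsilon$. Choose $R$ strictly between the two sides of
\eqref{eq:i3}. The code has length $n=(K+1)\ell m$ and consists of $K+1$
blocks, each containing $\ell$ runs of the inner code. A superscript
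$\ell$ denotes the $\ell$-tuple of the variables in one block.

For each block $j$ we draw, independently, two Poisson processes
$\Pi_{1,j},\Pi_{2,j}$ and a codebook
$\{\bC_j(i):1\le i\le\lceil e^{\ell R}\rceil\}$ of independent copies of
$\bC^\ell$. The measures $\mu$ are Lebesgue measure for the Gaussian
variables and counting measure for the index. Block $j$ is encoded as
follows, with $M_0=1$.
\begin{itemize}
\item Transmitter~1 uses $\Pi_{1,j}$ to select a pair $(V_1^\ell,M_j)$
from the density $p(v_1^\ell|\bS_1^\ell)/\lceil e^{\ell R}\rceil$.
Transmitter~2 uses $\Pi_{2,j}$ to select $V_2^\ell$ from
$p(v_2^\ell|\bS_2^\ell)$.
\item They send $\bX_1^\ell+b\,\bC_j(M_{j-1})$ and
$\bX_2^\ell+\bC_j(M_{j-1})$. They subtract $(1+b)\bC_j(M_{j-1})$ from
the feedback before passing it to the inner code. Transmitter~2 uses its
own estimate of $M_{j-1}$ throughout.
\end{itemize}

Consider first the \emph{ideal} system, in which every decoding step is
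supplied with the correct results of the earlier steps. There, the runs
of the inner code are IID with the law described above, and $M_j$ is
uniform and independent of them. Each of the following four steps has
error probability tending to zero as $\ell\to\infty$.
\begin{enumerate}
\item[a)] After block $j$, Transmitter~2 decodes $(V_1^\ell,M_j)$ from
$\Pi_{1,j}$ with the density
$p(v_1^\ell|\bS_2^\ell,V_2^\ell,\bY^\ell)/\lceil e^{\ell R}\rceil$. By
the law of large numbers, $1/\ell$ times the logarithm of the ratio in
\eqref{eq:pml} tends to $I(V_1;\bS_1)-I(V_1;\bS_2,V_2,\bY)$. This is
negative by \eqref{eq:i1}.
\item[b)] The receiver decodes $M_j$ from the output
$\bY^\ell+(1+b)\bC_{j+1}(M_j)$ of block $j+1$. The noise $\bY^\ell$ of
that block is independent of $M_j$ and of the codebook, and
$R<I(\bC;\bY+(1+b)\bC)$. So this is ordinary random coding. Subtracting
the decoded codewords gives the receiver $\bY^\ell$ in every block.
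\item[c)] For $j\le K$, the receiver decodes $V_1^\ell$ from $\Pi_{1,j}$
with the density $p(v_1^\ell|\bY^\ell)\mathbf 1\{i=M_j\}$. The
normalized logarithm of the ratio in \eqref{eq:pml} tends to
$I(V_1;\bS_1)-I(V_1;\bY)-R<0$.
\item[d)] If $\gamma_2>0$, the receiver decodes $V_2^\ell$ from
$\Pi_{2,j}$ with the density $p(v_2^\ell|V_1^\ell,\bY^\ell)$. Here the
limit is negative by \eqref{eq:i2}.
\end{enumerate}
In a), c), and d), the decoder's observations depend on the Poisson
process in question only through the encoder's source and selection.
Thus \eqref{eq:pml} applies. The receiver forms the conditional-mean
estimates in blocks $1,\dots,K$, and estimates the last block by zero.

We add two safeguards. A transmitter falls silent for good if its next
symbol would raise its total energy above $n(P_i+2\epsilon)$. The
receiver replaces $\hat\bS_i$ by zero if $\|\hat\bS_i\|^2>2n$.

Let $D_i$ be the diagonal entries of $\mathsf J^{-1}$. Let $\mathcal G$
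be the event that the ideal system makes no decoding error, triggers
neither safeguard, and has $\|\bS_i-\hat\bS_i\|^2\le n(D_i+2\epsilon)$
for $i=1,2$. By the above and the law of large numbers,
$\Pr(\mathcal G)\to1$. On $\mathcal G$ the actual and ideal systems
coincide, by induction over time. Off $\mathcal G$ the actual squared
errors are at most $2\|\bS_i\|^2+4n$, so by the Cauchy--Schwarz
inequality their contribution to the expected squared errors is $o(n)$.

For large $\ell$ we can therefore fix a realization of the codebooks and
Poisson processes for which the sum of these two contributions is at
most $n\epsilon$. The resulting deterministic code has powers at most
$P_i+2\epsilon$ and distortions at most $D_i+3\epsilon$. \hfill$\Box$

\subsection{Proofs of Theorem \ref{thm:exact} and Corollary
\ref{cor:threshold}}

In Theorem~\ref{thm:inner} choose
\begin{equation*}
\alpha=\frac1{\sqrt{us}},\qquad\beta=\rho\sqrt{\frac su},\qquad
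\gamma_1=\frac{Q-1/s}{u},\qquad
\gamma_2=\frac1{d_2(r)}-\frac{1+\rho^2s}{u}.
\end{equation*}
Then $\gamma_1>0$, and $\gamma_2\ge0$ by the first inequality in
\eqref{eq:exact}. Since $\alpha\beta=\rho/u$,
\begin{equation*}
\mathsf J=\operatorname{diag}\Big(\frac1{d_1(r)},\frac1{d_2(r)}\Big),
\qquad\lambda^2=\frac{u}{(1+\rho^2s)\,d_2(r)} .
\end{equation*}
In particular $u\mathsf J_{11}=L$ and $u\det\mathsf J=\Sigma$. With these
parameters \eqref{eq:q} becomes
\begin{equation*}
q(x)=|x|^2+s|1+b-x|^2+\frac{|s(1+b-x)-x|^2}{Qs-1}.
\end{equation*}
Write $\omega=L/(Q-1/s)>0$. Completing the square gives
\begin{equation*}
a=(1+s)\,\omega,\qquad x_0=\frac{s(1+b)}{1+s},\qquad
q_0=\frac{s(1+b)^2}{1+s},
\end{equation*}
and substitution gives
\begin{equation*}
L-q(1)=\omega A(s),\qquad L-q(1+b)=\omega B(s),\qquad
a(L-q_0)=\omega^2\Delta(s).
\end{equation*}
Hence $A(s)>0$ yields $q_0\le q(1)<L$. This proves $\Delta(s)>0$ and
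\eqref{eq:c1}. Because $\Sigma=L/d_2(r)$, the second inequality in
\eqref{eq:c2} reads $uL+(1+b)^2\rho^2s\le L(1+\rho^2s)$, which is
equivalent to $q_0\le L$. Finally, if $\gamma_2>0$, then $\lambda>1$, so
\eqref{eq:exact} forces $B(s)>0$ and gives \eqref{eq:c3}. The pair is
thus achievable, and it is optimal by \eqref{eq:pareto}. \hfill$\Box$

We turn to Corollary~\ref{cor:threshold}. The left-hand side of
\eqref{eq:r0} increases with $r$, is negative at $r=0$, and exceeds
$\rho^2$ at $r=\rho$. So $r_0$ exists. Take
\begin{equation}\label{eq:s0}
s=s_0(r)\triangleq\frac{u/d_2(r)-1}{\rho^2}
=\frac{u(1+b)^2P_2}{\rho^2L}-1,
\end{equation}
which makes the middle term of \eqref{eq:exact} equal to $1$. The
equation $bs_0=1$ is equivalent to $u(b+b^2)P_2=\rho^2L$, that is, to
\eqref{eq:r0}. Moreover, at $r=r_0$,
\begin{equation*}
\frac Qb=\sqrt{P_1P_2}\,\frac{1-r_0^2}{r_0}>\sqrt{P_1P_2}\,\frac u\rho>1 .
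\end{equation*}
Thus $s_0=1/b>1/Q$ and $A(s_0)=(Q-b)^2/L>0$ at $r_0$. Both strict
inequalities persist near $r_0$, and Theorem~\ref{thm:exact} applies.
\hfill$\Box$

\subsection{Proofs of Theorem \ref{thm:high} and Corollary
\ref{cor:common}}

All implied constants depend only on $\rho$ and $t$, and $P$ is taken
sufficiently large. We have $b^2\le t$, and $\Sigma$ is of order $P$. As
$r$ increases, $d_1$ increases and $d_2$ decreases. The ratio
\begin{equation*}
\chi(r)\triangleq\frac{P_2d_2(r)}{P_1d_1(r)}=\frac{L^2}{t\,u\,\Sigma}
\end{equation*}
decreases from a value of order $P$ at $r=0$ to a value below $1$ at
$r=1$. Put $\eta=cP^{-1/4}$ and define $r_\eta$ by
$\chi(r_\eta)=1+\eta$. Then $d_2(r_\eta)=O(P^{-1/2})$.

\subsubsection{The exact arc}
We show that, if $c$ is large enough,
\begin{equation}\label{eq:arc}
r\le r_\eta\ \text{ and }\ d_2(r)\le u-c/P
\quad\Longrightarrow\quad(d_1(r),d_2(r))\in\cD .
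\end{equation}
Since $\cD$ is closed, we may assume $r>0$. From $\chi(r)\ge1$ we get
$L^2\ge tuP$, so $Q^{-1/2}=O(P^{-1/4})$ with a constant that does not
depend on $c$.

Let $s_0$ be as in \eqref{eq:s0}. We claim that $s_0\ge2/Q$. If
$d_2\le u/2$, then $s_0\ge1$. Otherwise $L=d_2\Sigma\ge uP/2$, so
$Q\ge uP/4$, while $s_0\ge u-d_2\ge c/P$. The claim then holds for
$c\ge8/u$.

Take $s=\min\{s_0,Q^{-1/2}\}$, so that $2/Q\le s\le1$. Then
\begin{equation*}
A(s)=\frac{Q^2+2b+b^2}{1+Q}-b^2s-\frac1s\ge Q-1-t-\frac1s>0 .
\end{equation*}
If $s=s_0$, the middle term of \eqref{eq:exact} equals $1$ and we are
done. If $s=Q^{-1/2}<s_0$, the middle term exceeds $1$ and is at most
\begin{equation*}
\frac u{d_2}=\frac{L}{t\chi(r)}\le\frac{1+Q}{t(1+\eta)} .
\end{equation*}
In this case $A(s)$ and $B(s)$ both equal $Q-O(\sqrt Q)$, and
$\Delta(s)\le(1+Q^{-1/2})Q$. The right-hand side of \eqref{eq:exact} is
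therefore at least
\begin{equation*}
\frac Qt\big(1-O(Q^{-1/2})\big)=\frac Qt\big(1-O(P^{-1/4})\big).
\end{equation*}
So \eqref{eq:exact} holds when $c$ is large enough, which proves
\eqref{eq:arc}.

\subsubsection{Part (i)}
Necessity is Theorem~\ref{thm:outer}. Let $(D_1,D_2)\in\cO$ satisfy the
hypotheses. By exchanging the users if necessary, and taking $c$ large
enough for both orderings, we may assume $P_2D_2\ge(1+\eta)P_1D_1$. By
\eqref{eq:ni}, $D_1\ge d_1(0)$.

If $D_1\ge d_1(r_\eta)$, then
$D_2\ge(1+\eta)\,t\,d_1(r_\eta)=d_2(r_\eta)$. Otherwise $D_1=d_1(r)$ for
some $r<r_\eta$, and $D_2\ge d_2(r)$ by \eqref{eq:pareto}. In both cases
$(D_1,D_2)$ is componentwise at least a pair that is achievable by
\eqref{eq:arc}.

The restriction on $D_2$ served only to ensure $d_2(r)\le u-c/P$. Under
the hypothesis of the Note this is automatic, because
$d_2(r)\le d_2(0)\to P_1/(P_1+P_2)<u$.

\subsubsection{Part (ii)}
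Let $(D_1,D_2)\in\cO$. Since $\Sigma\ge1/u$, replacing $D_i$ by
$\min\{D_i,u\}$ keeps the pair in $\cO$, so assume $D_1,D_2\le u$. Take
the largest $r$ for which \eqref{eq:ni} holds. Then \eqref{eq:n0} also
holds, and one of the two inequalities \eqref{eq:ni} is an equality. By
symmetry, let it be the first. Thus $D_1=d_1(r)$, $D_2\ge d_2(r)$, and
$D_2\ge u/(1+Q/t)$.

Let $r_*\in(0,1)$ be the unique solution of $L(1+Q/t)=u\Sigma$. If
$r>r_*$, the last inequality gives $D_2\ge d_2(r_*)$, and we replace $r$
by $r_*$. It therefore suffices to approximate $(d_1(r),d_2(r))$ to
within a factor $1+O(1/P)$ when
\begin{equation}\label{eq:rstar}
d_2(r)\le u\qquad\text{and}\qquad u\Sigma\le L(1+Q/t).
\end{equation}

Suppose that $r\le r_\eta$. If $d_2(r)\le u-c/P$, then \eqref{eq:arc}
applies. If not, choose $r'\in(r,r_\eta)$ with $d_2(r')=u-c/P$. The pair
at $r'$ is achievable. As $d_1d_2=u/\Sigma$ is decreasing in $r$, we
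have $d_1(r')\le d_1(r)\,u/(u-c/P)$, as required.

Suppose now that $r>r_\eta$. Together with \eqref{eq:rstar}, this shows
that $Q$ is of order $\sqrt P$. Hence $d_1(r)$ and $d_2(r)$ are of order
$P^{-1/2}$, and $r\to1$. Define $r'<r$ by
\begin{equation*}
Q'=Q+c_1,\qquad c_1=(1+\sqrt t)^2+2t+2,
\end{equation*}
where primes denote the quantities associated with $r'$. Then
\begin{equation*}
\Sigma-\Sigma'=\frac{2c_1}{\sqrt t\,(r+r')}=O(1).
\end{equation*}
We apply Theorem~\ref{thm:inner} at $r'$, with $\alpha=0$, with $\beta$
small, and with $\gamma_1,\gamma_2>0$ chosen so that
\begin{equation*}
\mathsf J_{11}=\frac1{d_1(r)},\qquad
\mathsf J_{22}=\frac{\Sigma'}{\Sigma\,d_2(r)} .
\end{equation*}
Here $\mathsf J_{12}=-\rho/u$ and $\mathsf J_{11}\mathsf J_{22}$ is of
order $P$. So the diagonal entries of $\mathsf J^{-1}$ are
$d_i(r)(1+O(1/P))$. Also $u\mathsf J_{11}=L<L'$ and
$u\det\mathsf J<u\mathsf J_{11}\mathsf J_{22}=\Sigma'$.

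It remains to check the other hypotheses, and it is enough to show that
they hold strictly in the limit $\beta\downarrow0$. In that limit
$q(x)=|x|^2$, so $q(1)<L'$ and $q(1+b')<L'$. Moreover
$\det\mathsf J^\circ=(L-\rho^2)/u^2$, so $\lambda^2<u\Sigma'/Q$. Because
$L'/Q\to1$ and $u<1$, this gives $\lambda^2L'<\Sigma'$. By
\eqref{eq:rstar} it also gives
\begin{equation*}
\lambda^2<\Big(1+\frac1Q\Big)\Big(1+\frac Qt\Big)\le\frac{Q+2t+1}{t}.
\end{equation*}
The right-hand side of \eqref{eq:c3} is
\begin{equation*}
\frac{(L'-1)\big(L'-(1+b')^2\big)}{b'^2L'}\ge
\frac{Q'-(1+\sqrt t)^2}{t}=\frac{Q+2t+2}{t}.
\end{equation*}
Thus \eqref{eq:c3} holds strictly as well. \hfill$\Box$

\subsubsection{Corollary \ref{cor:common}}
Equation \eqref{eq:common} says that $d_1(r)=d_2(r)$. By monotonicity it
has a unique solution in $(0,1)$, and there $L$ is of order $\sqrt P$.
By \eqref{eq:pareto}, $D^*\ge u/L$. If $t<1$, then
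$\chi(r)=1/t\ge1+\eta$ for large $P$, and \eqref{eq:arc} gives
$D^*=u/L$.

If $t=1$, then $(u/L,u/L)\in\cO$, so $D^*=(u/L)(1+O(1/P))$ by part (ii).
Since $1-r=O(P^{-1/2})$,
\begin{equation*}
\Sigma=1+4P-\frac{2(L-1)}{1+r}=4P-L+O(1).
\end{equation*}
Hence $L^2=u\Sigma$ yields $L=2\sqrt{uP}-u/2+O(P^{-1/2})$, and
\eqref{eq:sym} follows. \hfill$\Box$

\subsection{Proofs of Lemmas}\label{sec:lemmas}

\subsubsection{Lemma \ref{lm:filter}}
If $\lambda=1$, take $f=w=0$ and $\nu=L-q(1)$. Let $\lambda>1$. The set
$\{x:q(x)+\nu|x|^2<L\}$ contains both $1$ and $1+b$ for
\begin{equation*}
0\le\nu<\nu_*\triangleq\min\Big\{L-q(1),\frac{L-q(1+b)}{(1+b)^2}\Big\}.
\end{equation*}
It is a disc whose real center $x_\nu$ and radius $\tau_\nu$ are
continuous on $[0,\nu_*]$, with $b/2\le\tau_\nu\le\tau_0$. Put
\begin{equation*}
w=\frac{1-x_\nu}{\tau_\nu},\qquad w'=\frac{1+b-x_\nu}{\tau_\nu},\qquad
\lambda_\nu=\frac{1-ww'}{w'-w}.
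\end{equation*}
For $\nu<\nu_*$ we have $-1<w<w'<1$ and
\begin{equation*}
\lambda_\nu^2-1=\frac{(1-w^2)(1-w'^2)}{(w'-w)^2}.
\end{equation*}
At $\nu=0$ we have $\tau_0^2=(L-q_0)/a$, and this expression equals the
right-hand side of \eqref{eq:c3}. So $\lambda_0>\lambda$. As
$\nu\uparrow\nu_*$, one of $|w|,|w'|$ tends to $1$ while
$w'-w\ge b/\tau_0$. So $\lambda_\nu\to1$. Choose $\nu\in(0,\nu_*)$ with
$\lambda_\nu=\lambda$, and let
\begin{equation*}
F(z)=x_\nu+\tau_\nu\,\frac{z+w}{1+wz}.
\end{equation*}
Then $F(0)=1$, and $F$ has the stated form. It maps the unit circle onto
the boundary of the disc, which is \eqref{eq:white}. Finally
$F(1/\lambda)=x_\nu+\tau_\nu w'=1+b$. Thus $(1+wz)(1+b-F(z))$ is a
polynomial of degree at most one that equals $b$ at $0$ and vanishes at
$1/\lambda$. This is \eqref{eq:zero}. \hfill$\Box$

\subsubsection{Lemma \ref{lm:power}}
Let $\bW=\bS_1-\rho\bS_2$, which is IID of variance $u$ and independent
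of $\bS_2$. Define
\begin{equation}\label{eq:xi}
\bXi\triangleq\kappa(1+b-F)\bW+\big(\kappa(1+b-F)-\alpha F\big)\bE_1
+F(\bU_0+\bZ).
\end{equation}
This sequence is independent of $(\bS_2,V_2)$. Substituting
$\bU_1=\rho\bS_2+\bW+\bE_1$ and $\kappa\rho=\beta$ gives
\begin{equation}\label{eq:key}
F\tilde\bY=\bXi+(1+b)\beta\bS_2+\Theta\,\frac{F}{1-\lambda z}.
\end{equation}
Recall that $\Theta=0$ if $\lambda=1$. From \eqref{eq:key},
\eqref{eq:zero}, and $\bX_1=\bY-\bZ-\bX_2$ we obtain
\begin{align*}
\bY&=H\big(\bXi+(1+b)\beta\bS_2\big)+\Theta\,\frac{F}{1-z/\lambda},\\
(1+b)\bX_2&=\bY-\bXi+\Theta\,\frac{b}{1+wz},\\
\bX_1&=b\bX_2+\bXi-\bZ-\Theta\,\frac{b}{1+wz}.
\end{align*}
The sequences multiplying $\Theta$ are square-summable, so $\Theta$
contributes $O(1)$ to each energy.

The remaining terms are outputs of stable causal filters driven by
independent IID sequences that start at time $0$. Their variances can
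only increase if these sequences are extended to all negative times. We
mark the resulting stationary processes by bars. By \eqref{eq:q} and
\eqref{eq:xi}, the spectral density of $\bar\Xi$ is $q(F)+\nu|F|^2$. So,
by \eqref{eq:white}, $\bar\Xi$ is white of variance $L$. Since
$|H|=\lambda$ on the unit circle, $\bar Y_k$ has variance $\Sigma_0$.

Next, $(1+b)\bar X_2=(H-1)\bar\Xi+(1+b)\beta H\bar S_2$ involves only
$\bar S_2$ and strictly past values of $\bar\Xi$. Hence $\bar X_{2,k}$
is uncorrelated with $\bar\Xi_k$ and with $Z_k$. From
$\bar Y_k=(1+b)\bar X_{2,k}+\bar\Xi_k$ we get
$\E\bar X_{2,k}^2=(\Sigma_0-L)/(1+b)^2$. Because $F(0)=1$, we have
$\E[\bar\Xi_kZ_k]=1$, so $\bar\Xi_k-Z_k$ has variance $L-1$. Therefore
$\E\bar X_{1,k}^2=L-1+b^2\E\bar X_{2,k}^2$. \hfill$\Box$

\subsubsection{Lemma \ref{lm:info}}
We first determine the covariance matrix of $\bXi$. The coefficients of
$F$ after the constant term form a geometric sequence of ratio $-w$.
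Thus $\bar\Xi_k=\Xi_k+(-w)^k\xi$ for $k\ge0$, where the scalar $\xi$
depends only on inputs at negative times. The covariance matrix of
$\bXi$ is consequently $L\,\mathsf I$ minus a positive semidefinite
matrix of rank at most one.

Its smallest eigenvalue is bounded away from zero uniformly in $m$.
Indeed, view $F$ as a matrix. Then for every $\mathbf v\in\Reals^m$,
\begin{equation*}
\operatorname{Var}(\mathbf v^{\mathsf T}\bXi)\ge
u\kappa^2\|(1+b-F)^{\mathsf T}\mathbf v\|^2+\|F^{\mathsf T}\mathbf v\|^2
\ge\tfrac12\min\{u\kappa^2,1\}(1+b)^2\|\mathbf v\|^2 .
\end{equation*}
The maps between $\bY$, $\tilde\bY$, and $F\tilde\bY$ preserve volume,
so \eqref{eq:key} gives
\begin{equation}\label{eq:h1}
h(\bY|\bS_2,V_2)=h(\bXi)\ge\frac m2\log(2\pi eL)-O(1).
\end{equation}

Likewise, the covariance matrix $\mathsf K$ of $\bXi+(1+b)\beta\bS_2$
has $m-1$ eigenvalues equal to $\Sigma_0/\lambda^2$, and one between
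$(1+b)^2\beta^2$ and $\Sigma_0/\lambda^2$. If $\lambda>1$, the vector
$\mathbf g$ multiplying $\Theta$ in \eqref{eq:key} has entries
$(1+b)\lambda^k-b(-w)^k\ge\lambda^k$, and
\begin{equation*}
\det(\mathsf K+\mathbf g\mathbf g^{\mathsf T})
=(1+\mathbf g^{\mathsf T}\mathsf K^{-1}\mathbf g)\det\mathsf K
\ge\frac{\lambda^{2m}}{\Sigma_0}\det\mathsf K .
\end{equation*}
So, whether $\lambda>1$ or $\lambda=1$,
\begin{equation}\label{eq:h2}
h(\bY)\ge\frac m2\log(2\pi e\Sigma_0)-O(1).
\end{equation}

Given $V_1$, observing $\bY$ is the same, up to a shift and a
volume-preserving map, as observing $\bY^\circ+\Theta/(1-\lambda z)$.
Let $v=\operatorname{Var}(Y^\circ_k|U_{1,k})$. Computing
$I(S_{1,k},S_{2,k};U_{1,k},Y^\circ_k)$ in two ways shows that
$(1+\gamma_1)v=u\det\mathsf J^\circ$. If $\lambda>1$, then
\begin{equation}\label{eq:theta}
I(\Theta;\bY|V_1)=\frac12\log\Big(1+\frac1v\sum_{k<m}\lambda^{2k}\Big)
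=m\log\lambda+O(1).
\end{equation}
Hence, in both cases,
\begin{equation}\label{eq:h3}
h(\bY|V_1)=\frac m2\log(2\pi e\lambda^2v)+O(1).
\end{equation}

To prove \eqref{eq:i1}, note that
\begin{align*}
I(V_1;\bS_1)-I(V_1;\bS_2,V_2)&=\frac m2\log(1+u\gamma_1),\\
h(\bY|V_1,\bS_2,V_2)&=\frac m2\log\Big(2\pi e
\Big(1+\frac{u\alpha^2}{1+u\gamma_1}\Big)\Big).
\end{align*}
Since $1+u\gamma_1+u\alpha^2=u\mathsf J_{11}$, \eqref{eq:h1} gives
\begin{equation*}
I(V_1;\bS_2,V_2,\bY)-I(V_1;\bS_1)\ge
\frac m2\log\frac{L}{u\mathsf J_{11}}-O(1).
\end{equation*}
This is positive for large $m$ by \eqref{eq:s1}.

To prove \eqref{eq:i2}, use the chain rule to write
$I(V_2;V_1,\bY)=I(\Theta;\bY|V_1)+I(\bU_2;\bU_1,\bY^\circ)$. Also,
\begin{equation*}
I(V_2;\bS_2)-I(\bU_2;\bU_1,\bY^\circ)
=I(\bU_2;\bS_2|\bU_1,\bY^\circ)
=\frac m2\log\frac{\det\mathsf J}{\det\mathsf J^\circ}.
\end{equation*}
The claim now follows from \eqref{eq:theta} and \eqref{eq:s2}.

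To prove \eqref{eq:i3}, combine \eqref{eq:h2}, \eqref{eq:h3}, and
$I(V_1;\bS_1)=\frac m2\log(1+\gamma_1)$ to get
\begin{equation*}
I(V_1;\bS_1)-I(V_1;\bY)\le
\frac m2\log\frac{\lambda^2u\det\mathsf J^\circ}{\Sigma_0}+O(1).
\end{equation*}
By Lemma~\ref{lm:power}, the eigenvalues $\mu_1,\dots,\mu_m$ of the
covariance matrix of $\bY$ have average at most $\Sigma_0+O(1/m)$.
Jensen's inequality then gives
\begin{equation*}
I\big(\bC;\bY+(1+b)\bC\big)
=\frac12\sum_{k=1}^m\log\Big(1+\frac{\Sigma-\Sigma_0}{\mu_k}\Big)
\ge\frac m2\log\frac{\Sigma}{\Sigma_0}-O(1).
\end{equation*}
The two inequalities in \eqref{eq:s3} complete the proof. \hfill$\Box$

\begin{thebibliography}{15}

\bibitem{lt07}
A.~Lapidoth and S.~Tinguely, ``Sending a bivariate Gaussian source over
a Gaussian MAC with feedback,'' in \emph{Proc. IEEE Int. Symp. Inf.
Theory}, 2007, arXiv:cs/0701042.

\bibitem{lt10fb}
A.~Lapidoth and S.~Tinguely, ``Sending a bivariate Gaussian source over
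a Gaussian MAC with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
no.~4, 2010, arXiv:0903.3487.

\bibitem{ozarow}
L.~H. Ozarow, ``The capacity of the white Gaussian multiple access
channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4,
1984.

\bibitem{oohama}
Y.~Oohama, ``Gaussian multiterminal source coding,'' \emph{IEEE Trans.
Inf. Theory}, vol.~43, no.~6, 1997.

\bibitem{wtv}
A.~B. Wagner, S.~Tavildar, and P.~Viswanath, ``Rate region of the
quadratic Gaussian two-encoder source-coding problem,'' \emph{IEEE
Trans. Inf. Theory}, vol.~54, no.~5, 2008.

\bibitem{jain}
A.~Jain, D.~G\"und\"uz, S.~R. Kulkarni, H.~V. Poor, and S.~Verd\'u,
``Energy-distortion tradeoffs in Gaussian joint source-channel coding
problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5, 2012.

\bibitem{lt10}
A.~Lapidoth and S.~Tinguely, ``Sending a bivariate Gaussian over a
Gaussian MAC,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~6, 2010,
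arXiv:0901.3314.

\bibitem{mlk}
P.~Minero, S.~H. Lim, and Y.-H. Kim, ``Hybrid coding: An interface for
joint source-channel coding and network communication,''
arXiv:1306.0530, 2013.

\bibitem{cl}
T.~M. Cover and C.~S.~K. Leung, ``An achievable rate region for the
multiple-access channel with feedback,'' \emph{IEEE Trans. Inf. Theory},
vol.~27, no.~3, 1981.

\bibitem{om}
L.~Ong and M.~Motani, ``The multiple access channel with feedback and
correlated sources,'' arXiv:cs/0605092, 2006.

\bibitem{sk}
J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise
channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans.
Inf. Theory}, vol.~12, no.~2, 1966.

\bibitem{elia}
N.~Elia, ``When Bode meets Shannon: Control-oriented feedback
communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol.~49,
no.~9, 2004.

\bibitem{kim}
Y.-H. Kim, ``Feedback capacity of stationary Gaussian channels,''
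\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, 2010.

\bibitem{lw}
A.~Lapidoth and M.~Wigger, ``On the AWGN MAC with imperfect feedback,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010, arXiv:0902.0947.

\bibitem{la}
C.~T. Li and V.~Anantharam, ``A unified framework for one-shot
achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf.
Theory}, vol.~67, no.~5, 2021, arXiv:1812.03616.

\end{thebibliography}

\end{document}
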